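\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\lem}[1]{Lemma~\ref{#1}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\cor}[1]{Corollary~\ref{#1}}
\newcommand{\sect}[1]{Section~\ref{#1}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sta}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\title{The exact threshold for maximum hitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set $X\subseteq[2,n]$ is good if no left-compressed intersecting family of $r$-subsets of $[n]$ has more members meeting $X$ than the star at $1$. Barber described the good sets for $n$ sufficiently large, and Bond showed that a bound quadratic in $r$ suffices. We prove that, for $r\geq3$ and $n\geq 2r$, the description is correct if and only if $n\geq 2r+2$ and $(n-2r+1)(n-r-2)\geq(r-2)^2$. We also find the exact threshold for each size of $X$. This answers a question of Barber and proves a conjecture of Bond.
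\end{abstract}

\section{Introduction}

Let $[m,n]$ be the set of integers from $m$ to $n$, let $[n]=[1,n]$, and let $S^{(r)}$ be the collection of $r$-element subsets of $S$. For sets $A=\{a_1<\cdots<a_r\}$ and $B=\{b_1<\cdots<b_r\}$, write $A\leq B$ if $a_i\leq b_i$ for every $i$. A family $\A\subseteq[n]^{(r)}$ is \emph{left-compressed} if it is a down-set in this order, and \emph{intersecting} if no two of its members are disjoint. The \emph{star} $\sta=\{A\in[n]^{(r)}:1\in A\}$ has both properties.

\begin{theorem}[Erd\H{o}s-Ko-Rado \cite{EKR}]\label{EKR}
For $n\geq2r$, an intersecting subfamily of $[n]^{(r)}$ has at most $|\sta|=\binom{n-1}{r-1}$ members.
\end{theorem}

Borg \cite{Borg} asked when the star is still best if we count only the members of $\A(X)=\{A\in\A:A\cap X\neq\emptyset\}$. A non-empty set $X\subseteq[2,n]$ is \emph{good} if $|\A(X)|\leq|\sta(X)|$ for all left-compressed intersecting $\A\subseteq[n]^{(r)}$. For $n\geq 2r$, Borg proved that sets with more than $r$ elements are good, and found the good sets with exactly $r$ elements. Barber treated the smaller sets when $n$ is large. Say that $X\subseteq[2,n]$ is \emph{admissible} if $|X|\leq r$, $X\not\subseteq[2,r+1]$, and $X$ is neither a $2$-set meeting $\{2,3\}$ nor a $3$-set containing $\{2,3\}$.

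\begin{theorem}[Barber \cite{Barber}]\label{barber}
Let $r\geq3$ and $n\geq2r$. Every good set of size at most $r$ is admissible. If $n$ is sufficiently large in terms of $r$, then every admissible set is good.
\end{theorem}

Barber asked how large $n$ has to be. His computations for $r\leq5$ pointed to $n\geq2r+2$, and he raised the possibility that $2r$ plus a constant is always enough. Bond ruled this out and gave an explicit upper bound. Write $\varphi=(1+\sqrt5)/2$ and
\[
 n_0(r)=\tfrac12\Bigl(3r+1+\sqrt{5r^2-22r+25}\Bigr)=\varphi^2r+O(1).
\]

\begin{theorem}[Bond \cite{Bond}]\label{bond}
Let $r\geq3$ and $n\geq2r$.
\begin{enumerate}[topsep=4pt,itemsep=0pt,label={\normalfont(\alph*)}]
 \item If $r\geq4$ and $n<n_0(r)$, then $\{2,4,r+2\}$ is not good.
 \item If $\varepsilon>0$, $r$ is large in terms of $\varepsilon$ and $n>(2+\varepsilon)r^2$, then every admissible set is good.
 \item If $n>\varphi^2r$, $X$ is admissible and $\A$ is a left-compressed intersecting family with only one $\leq$-maximal member, then $|\A(X)|\leq|\sta(X)|$.
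\end{enumerate}
\end{theorem}

Bond conjectured that every admissible set is good once $n>\varphi^2r$. For $|X|=1$ a linear bound follows from work on degree sequences. Improving a result of Frankl and Wang \cite{FranklWang}, Huang and Rao \cite{HuangRao} showed that, for large $r$ and $n>12r$, the $(r+2)$nd largest degree of any intersecting family, compressed or not, is at most $\binom{n-2}{r-2}$. In another direction, Bowtell and Mycroft \cite{BowtellMycroft} found the families maximising $|\A(X)|$ for every $X$, again for $n$ sufficiently large.

Our main result replaces `sufficiently large' in \thm{barber} by a necessary and sufficient condition, for every $r$ and every size of $X$.

\begin{theorem}\label{main}
Let $r\geq3$, $n>2r$ and $1\leq s\leq r$, and put $t=\max(s,4)$. The admissible sets of size $s$ are all good if and only if either
\begin{enumerate}[topsep=4pt,itemsep=0pt,label={\normalfont(\roman*)}]
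 \item $s=1$ and $n\geq2r+2$, or
 \item $s\geq2$ and
 \begin{equation}\label{condition}
  \binom{n-t}{r-t+1}\leq\binom{n-t-1}{r-2}.
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{threshold}
Let $r\geq3$ and $n\geq2r$. Every admissible set is good if and only if
\[
 n\geq2r+2\quad\text{and}\quad(n-2r+1)(n-r-2)\geq(r-2)^2,
\]
that is, if and only if $n\geq\max(2r+2,n_0(r))$. In particular, $n>\varphi^2r$ is sufficient.
\end{corollary}

So Bond's conjecture is true, and his lower bound is exact for $r\geq7$. Barber's value $2r+2$ is exact for $3\leq r\leq6$, and for singletons it is exact for every $r\geq3$.

For $s\geq2$ we sort the members of $\A\setminus\sta$ by their intersections with an initial segment of $[n]$, and charge each class to members of $\sta$ that it excludes from $\A$. The excluded sets are counted with Katona's shadow theorem, as in Frankl and F\"uredi's proof of \thm{EKR} \cite{FranklFuredi}. The difficulty is that only the excluded sets meeting $X$ may be used. For $s=1$ we adapt the generating set argument of Ahlswede and Khachatrian \cite{AK} to families that are not quite intersecting.

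\sect{tools} collects the facts about compressions that we need and proves several bounds on the number of excluded sets. \sect{nearly} contains the extremal result behind the case $s=1$. We prove \thm{main} and \cor{threshold} in \sect{proof}, and consider what remains open in \sect{further}.

\section{Compressions and neighbourhoods}\label{tools}

We write small sets as strings, so that $24$ means $\{2,4\}$, and identify any ground set of $M$ integers with $[M]$ in increasing order when convenient. For a family $\K$ and a point $x$, put $\K(x)=\K(\{x\})$ and $\K(\bar x)=\K\setminus\K(x)$. A family is \emph{$u$-intersecting} if any two members, equal or not, share at least $u$ elements. In particular, a $u$-intersecting family of sets of size less than $u$ is empty.

\subsection{Compressions}

For $i<j$, the compression $C_{ij}$ acts on a family $\K$ by replacing $A$ with $A-j+i$ whenever $j\in A$, $i\notin A$ and $A-j+i\notin\K$. It preserves size, and finitely many compressions turn any family into a left-compressed one; see \cite{Frankl}.

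Given $\K\subseteq[M]^{(a)}$, an integer $m$ that will be clear from the context, and $E\subseteq[m]$, let
\[
 \K_E=\{A\setminus[m]:A\in\K,\ A\cap[m]=E\}.
\]
We regard $\K_E$ as a family on $[m+1,M]$. It is left-compressed if $\K$ is. The next lemma is standard; part (a) is due to Borg \cite{Borg}.

\begin{lemma}\label{basic}
Let $\K$ be left-compressed.
\begin{enumerate}[topsep=4pt,itemsep=0pt,label={\normalfont(\alph*)}]
 \item If $X\leq X'$, then $|\K(X')|\leq|\K(X)|$.
 \item If $E'\leq E\subseteq[m]$, then $\K_E\subseteq\K_{E'}$.
 \item If $\K$ is intersecting and $E,F\subseteq[m]$ are disjoint, then $|A\cap B|>m-|E|-|F|$ for all $A\in\K_E$ and $B\in\K_F$. In particular, if some $E'\leq E$ is disjoint from $E$, then $\K_E$ is $(m-2|E|+1)$-intersecting.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume that $X=X'-j+i$ with $i<j$. Then $A\mapsto A-j+i$ injects $\K(X')\setminus\K(X)$ into $\K(X)\setminus\K(X')$. Part (b) is immediate. If the inequality in (c) fails, replace the elements of $A\cap B$ in $E\cup A$ by distinct elements of $[m]\setminus(E\cup F)$. This gives a member of $\K$ disjoint from $F\cup B$, a contradiction. The last assertion follows using (b).
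\end{proof}

\subsection{Neighbourhoods}

For $\K\subseteq[M]^{(a)}$, let $N_b(\K)$ be the family of $b$-subsets of $[M]$ that are disjoint from at least one member of $\K$. If $a+b\leq M$, then double counting disjoint pairs gives
\begin{equation}\label{density}
 |N_b(\K)|\Big/\binom Mb\geq|\K|\Big/\binom Ma.
\end{equation}

Katona's shadow theorem \cite{Katona} states that if $\F$ is a $v$-intersecting family of $d$-sets, with $1\leq v\leq d$ and $d-v\leq b\leq d$, then at least $|\F|\binom{2d-v}{b}/\binom{2d-v}{d}$ sets of size $b$ lie inside members of $\F$. We use it in the following form.

\begin{lemma}\label{katona}
Let $M=a+b+c$ with $c\geq1$, and let $\K\subseteq[M]^{(a)}$ be $u$-intersecting, where $0\leq u\leq a$ and $a-u\leq b$. Then
\[
 |N_b(\K)|\geq|\K|\prod_{l=a-u+1}^{b}\Bigl(1+\frac cl\Bigr)\geq|\K|.
\]
\end{lemma}

\begin{proof}
Apply Katona's theorem to the complements of the members of $\K$, with $d=M-a$ and $v=M-2a+u\geq c$. The resulting factor is $\binom{M-u}{b}/\binom{M-u}{a-u}$, which equals the product.
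\end{proof}

A family that is not intersecting still expands by at least as much as a suitable intersecting subfamily.

\begin{lemma}\label{core}
Let $k,c\geq1$ and $\K\subseteq[2k+c]^{(k)}$. Let $\I$ consist of those members of $\K$ that meet every member of $\K$. Then
\[
 |N_k(\K)|-|\K|\geq|N_k(\I)|-|\I|\geq\frac ck|\I|.
\]
If $\K$ is left-compressed, then so is $\I$.
\end{lemma}

\begin{proof}
Both $\K\setminus\I$ and $N_k(\I)$ are contained in $N_k(\K)$, and they are disjoint because $N_k(\I)$ has no member in $\K$. This gives the first inequality. The second is \lem{katona} with $u=1$.

Now let $\K$ be left-compressed, and let $A\in\I$ and $i<j$, with $j\in A$ and $i\notin A$. If $B\in\K$ were disjoint from $A-j+i$, then we would have $j\in B$ and $i\notin B$, and $B-j+i\in\K$ would be disjoint from $A$. So $A-j+i\in\I$.
\end{proof}

The next lemma is the source of condition \eqref{condition}. It says that \eqref{density} survives, for left-compressed families, if we look only at the $b$-sets containing $a+1$.

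\begin{lemma}\label{point}
Let $\K\subseteq[M]^{(a)}$ be left-compressed, with $a\geq0$, $b\geq1$ and $a+b<M$. Then
\[
 |N_b(\K)(a+1)|\Big/\binom{M-1}{b-1}\geq|\K|\Big/\binom Ma.
\]
\end{lemma}

\begin{proof}
Put $Y=[a]$ and $Z=[a+2,M]$. We will couple a uniformly random $A\in[M]^{(a)}$ with a uniformly random $D\in(Y\cup Z)^{(a+1)}$ so that $D$ always contains some $A'\leq A$.

We first couple $i=|A\cap[a+1]|$ and $j=|D\cap Y|$. Take a uniformly random $a$-subset of $[M]$ and, if it contains $M$, replace $M$ by a uniformly random new element of $[M-1]$. The result is a uniformly random $a$-subset of $[M-1]$, and the size of its intersection with $[a+1]$ has increased by $0$ or $1$. By the symmetry of the hypergeometric distribution, this new size has the same distribution as $j$. So we can arrange that $j\in\{i,i+1\}$.

Given $(i,j)$, choose $A$ uniformly subject to $|A\cap[a+1]|=i$. Form $A'$ from $A$ by replacing $a+1$, if it is present, by a uniformly random element of $Y\setminus A$. Then form $D$ by adding to $A'$ a uniformly random new element of $Y$ if $j=i+1$, and of $Z$ if $j=i$. There is room to do this because $j\leq|Y|$ and $a+1-j\leq|Z|$. We have $|D\cap Y|=j$, and the construction is invariant under permutations of $Y$ and of $Z$, so $D$ is uniform.

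If $A\in\K$ then $A'\in\K$. So the $(a+1)$-subsets of $Y\cup Z$ that contain a member of $\K$ have density at least $|\K|/\binom Ma$. By \eqref{density}, the same is true of the $(b-1)$-subsets of $Y\cup Z$ that are disjoint from one of these. Adding the point $a+1$ to any such $(b-1)$-set gives a member of $N_b(\K)$.
\end{proof}

For sets $X$ of size $2$ and $3$ we need two further estimates.

\begin{lemma}\label{surplus}
Let $k,c\geq1$ with $2c\geq k$, and let $\I\subseteq[2k+c]^{(k)}$ be left-compressed and intersecting. Then
\begin{enumerate}[topsep=4pt,itemsep=0pt,label={\normalfont(\alph*)}]
 \item $|N_k(\I)|\geq|\I|+|\I(k)|$;
 \item $|N_k(\I)|\geq3|\I(k)|$, unless $k=c=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=1$ and $\I$ is non-empty, then $\I=\{\{1\}\}$ and $|N_1(\I)|=c+1$. So assume that $k\geq2$.

For $E\subseteq[m]$, let $\nu_E=|N_{k-m+|E|}(\I_E)|$, the neighbourhood being taken in $[m+1,2k+c]$. Adding $[m]\setminus E$ to a set counted by $\nu_E$ gives a member of $N_k(\I)$, so
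\[
 |N_k(\I)|\geq\sum_{E\subseteq[m]}\nu_E.
\]
When we apply Lemmas~\ref{katona} and~\ref{core} to $\I_E$, the value of $c$ is unchanged, and each ratio $c/l$ that occurs is at least $1/2$.

Take $m=2$. By \lem{basic}, $\I_\emptyset$ is $3$-intersecting, $\I_2\subseteq\I_1$, and every member of $\I_2$ meets every member of $\I_1$. Lemmas~\ref{katona} and~\ref{core} therefore give
\begin{gather*}
 \nu_\emptyset\geq|\I_\emptyset|,\qquad \nu_1\geq|\I_1|+\tfrac12|\I_2|,\qquad \nu_2\geq\tfrac32|\I_2|,\\
 \nu_{12}\geq\Bigl(1+\frac c{k-1}\Bigr)\Bigl(1+\frac ck\Bigr)|\I_{12}|\geq2|\I_{12}|.
\end{gather*}
The sum is at least $|\I|+|\I(2)|$, and $|\I(2)|\geq|\I(k)|$ by \lem{basic}(a). This proves (a). If $k=2$, or if $k=3$ (when $c\geq2$), then the same bounds give $\nu_{12}\geq3|\I_{12}|$ and $\nu_1+\nu_2\geq3|\I_2|$, which proves (b) in these cases.

For $k\geq4$ take $m=4$. Since $|\I(4)|\geq|\I(k)|$, it is enough to show, for $1\leq j\leq4$, that
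\[
 \sum_{|E|=j}\nu_E\geq3\sum_{|E|=j,\ 4\in E}|\I_E|.
\]
For $j=4$, \lem{katona} gives $\nu_{1234}\geq(3/2)^4|\I_{1234}|$. For $j=3$ it gives $\nu_E\geq\frac94|\I_E|$. As $\I_{123}$ contains the other three families,
\[
 \sum_{|E|=3}\nu_E\geq\frac94\cdot\frac43\bigl(|\I_{124}|+|\I_{134}|+|\I_{234}|\bigr).
\]
For $j=1$, the family $\I_4$ is $3$-intersecting and lies in each $\I_E$, so each of the four terms $\nu_E$ is at least $|\I_4|$.

Finally let $j=2$, and put $\alpha=|\I_{14}|$, $\beta=|\I_{24}|$ and $\gamma=|\I_{34}|$, so that $\beta\geq\gamma$. For $E\in\{13,14,23,24\}$ we have $\I_{24}\subseteq\I_E\subseteq\I_{13}$. Members of $\I_{24}$ meet members of $\I_{13}$, so \lem{core} gives $\nu_E\geq|\I_E|+\beta/2$. For $E\in\{12,34\}$ we have $\I_{34}\subseteq\I_E\subseteq\I_{12}$, and in the same way $\nu_E\geq|\I_E|+\gamma/2$. Hence
\[
 \sum_{|E|=2}\nu_E\geq(3\alpha+2\beta+\gamma)+2\beta+\gamma\geq3(\alpha+\beta+\gamma).\qedhere
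\]
\end{proof}

\section{Nearly intersecting families}\label{nearly}

Fix $r\geq3$ and put $Y=[r+1]$. Say that two sets \emph{clash} if they are disjoint and their union does not contain $Y$. A family is \emph{nearly intersecting} if no two of its members clash.

The motivation is as follows. Let $\A$ be left-compressed and intersecting, and suppose that $A,B\in\A$ meet only in $r+2$. Then $A\cup B\supseteq Y$, as otherwise we could move $r+2$ in $A$ to a point of $Y\setminus(A\cup B)$. So deleting $r+2$ from the members of $\A(r+2)$ leaves a nearly intersecting family of $(r-1)$-sets on $n-1$ points. We show that such families obey the Erd\H{o}s-Ko-Rado bound.

\begin{lemma}\label{near}
If $M\geq2r+1$ and $\LL\subseteq[M]^{(r-1)}$ is nearly intersecting, then $|\LL|\leq\binom{M-1}{r-2}$.
\end{lemma}

\begin{proof}
Take $\LL$ as large as possible. We show in turn that $\LL$ may be assumed left-compressed, that membership of $\LL$ then depends only on intersections with $Y$, and that the bound holds for such families.

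\medskip\noindent\emph{Compressing.}
Suppose that $A,B\in C_{ij}(\LL)$ are disjoint and both miss $y\in Y$. They are not both in $\LL$, and every new set contains $i$. So we may assume that $A$ is new, $A_0=A-i+j\in\LL$, $B\in\LL$ and $i\notin B$. If $j\in B$, then $B-j+i\in\LL$ because $B$ was not moved, and this set clashes with $A_0$. If $j\notin B$, then $A_0$ and $B$ are disjoint. They both miss $y$ unless $y=j$, in which case they both miss $i\in Y$. Each case is a contradiction, so compressions preserve the property of being nearly intersecting. We may therefore take $\LL$ to be left-compressed.

\medskip\noindent\emph{Reducing to $Y$.}
This step is modelled on the exchange argument of \cite{AK}. Let $m\geq r+1$ be least such that membership of $A$ in $\LL$ depends only on $A\cap[m]$, and suppose that $m\geq r+2$. For $E\subseteq[m-1]$, let $\B^+(E)$ and $\B^-(E)$ consist of the sets in $[M]^{(r-1)}$ whose intersections with $[m]$ are $E+m$ and $E$ respectively. Call $E$ \emph{critical} if $\B^+(E)\cup\B^-(E)$ contains both a member and a non-member of $\LL$. There is a critical set by the choice of $m$. If $E$ is critical, then both $\B^+(E)$ and $\B^-(E)$ are non-empty and, as $\LL$ is left-compressed, $\B^+(E)\subseteq\LL$ and $\B^-(E)\cap\LL=\emptyset$.

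Let $\LL^*$ be the union of $\LL$ and the families $\B^-(E)$ with $E$ critical. We claim that if $A,B\in\LL^*$ clash, then $E=A\cap[m-1]$ and $F=B\cap[m-1]$ are disjoint critical sets with $|E|+|F|=m-2$.

To see this, we may assume that $A\notin\LL$, so that $E$ is critical and $A\in\B^-(E)$. Choose $z\in A\setminus[m]$, and apply the transposition of $z$ and $m$ to both $A$ and $B$. The two images still clash, and the image of $A$ lies in $\B^+(E)\subseteq\LL$, so the image of $B$ is not in $\LL$. This is possible only if $F$ is critical. The sets $E$ and $F$ are disjoint and miss some $y\in Y$. Suppose that they miss a second point $w\in[m-1]$. Replace the least element of $A\setminus E$ by $m$, and do the same to the least element of $B\setminus F$. This gives sets $A_1\in\B^+(E)$ and $B_1\in\B^+(F)$ that meet only in $m$. Then $A_1-m+w$ and $B_1$ are members of $\LL$ that clash. This contradiction proves the claim.

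Let $\PP$ be a collection of critical sets that does not contain two disjoint sets with sizes summing to $m-2$. Form $\LL_\PP$ from $\LL$ by adding $\B^-(E)$ for each $E\in\PP$ and deleting $\B^+(E)$ for every other critical $E$. By the claim, $\LL_\PP$ is nearly intersecting. We will choose $\PP$ at random so that each critical set $E$, of size $e$ say, lies in $\PP$ with probability greater than
\[
 \theta_e=\frac{|\B^+(E)|}{|\B^+(E)|+|\B^-(E)|}=\frac{r-1-e}{M-m+1}<1.
\]
The expected size of $\LL_\PP$ will then exceed $|\LL|$, a contradiction.

Let $e$ be the size of a critical set, and put $f=m-2-e$. If there are no critical $f$-sets, put all critical $e$-sets in $\PP$. If there are some and $e\neq f$, then
\[
 \theta_e+\theta_f=\frac{2r-m}{M-m+1}<1.
\]
So we can choose one of the two sizes at random, with probabilities greater than $\theta_e$ and $\theta_f$, and put all critical sets of that size in $\PP$. If $e=f$, then $2e+1=m-1>r$. In this case we put in $\PP$ the critical $e$-sets that contain a uniformly random point of $[m-1]$. Each is chosen with probability
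\[
 \frac e{2e+1}=\frac12-\frac1{2(2e+1)}>\frac12-\frac1{2(r-e)}=\frac{r-1-e}{2r-2e}\geq\theta_e,
\]
where the last step uses $M\geq2r+1$. This completes the contradiction, and so $m=r+1$.

\medskip\noindent\emph{Counting.}
Let $z=M-r-1\geq r$, and let $\E_i$ be the family of $i$-sets of the form $A\cap Y$ with $A\in\LL$. Then
\[
 |\LL|=\sum_{i=0}^{r-1}w_i|\E_i|,\qquad\text{where }w_i=\binom z{r-1-i}.
\]
Any $(r-1)$-set $A$ containing some $E\in\E_i$ is in $\LL$. Indeed, moving the elements of $(A\cap Y)\setminus E$ to unused points outside $Y$ gives a set $A^*\geq A$ with $A^*\cap Y=E$. It follows that, if $i+j\leq r$, then every $E\in\E_i$ meets every $F\in\E_j$. Otherwise we could extend $E$ and $F$ to disjoint $(r-1)$-sets avoiding a point of $Y$.

In particular $\E_0$ is empty, and $|\E_i|\leq\binom r{i-1}$ for $1\leq i\leq r/2$ by \thm{EKR}. Now let $1\leq i<r/2$. The family $\E_{r-i}$ is disjoint from the neighbourhood $N_{r-i}(\E_i)$ in $Y$, so \lem{katona} with $u=c=1$ gives
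\[
 |\E_{r-i}|\leq\binom{r+1}{r-i}-\frac{r-i+1}i|\E_i|.
\]
Since $z\geq r$ and $r-i\geq i+1$,
\[
 \frac{w_i}{w_{r-i}}=\frac{\binom z{r-1-i}}{\binom z{i-1}}\geq\frac{\binom r{r-1-i}}{\binom r{i-1}}=\frac{(r-i+1)(r-i)}{i(i+1)}\geq\frac{r-i+1}i.
\]
So the resulting upper bound on $w_i|\E_i|+w_{r-i}|\E_{r-i}|$ is non-decreasing in $|\E_i|$. Substituting $|\E_i|=\binom r{i-1}$ gives
\[
 w_i|\E_i|+w_{r-i}|\E_{r-i}|\leq w_i\binom r{i-1}+w_{r-i}\binom r{r-i-1}.
\]
Summing these bounds, together with the term $i=r/2$ if $r$ is even, we obtain
\[
 |\LL|\leq\sum_{i=1}^{r-1}\binom z{r-1-i}\binom r{i-1}=\binom{M-1}{r-2}.\qedhere
\]
\end{proof}

\section{Proof of \thm{main}}\label{proof}

Put $x=r+2$ and
\[
 X_1=\{x\},\quad X_2=\{4,x\},\quad X_3=\{2,4,x\},\quad X_s=[2,s]\cup\{x\}\ \ (4\leq s\leq r).
\]
As observed in \cite{Bond}, $X_s$ is the least admissible set of size $s$ in the order $\leq$. Since $|\sta(X)|$ depends only on $|X|$, \lem{basic}(a) shows that we need only decide whether $X_s$ is good.

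\subsection{Necessity}

For $s=1$, consider the left-compressed intersecting family
\[
 [2,r+2]^{(r)}\cup\{A\in\sta:|A\cap[2,r+2]|\geq2\}.
\]
Among the sets containing $x$, it includes $r$ that are not in $\sta$ and omits $\binom{n-r-2}{r-2}$ that are. The second number is at most $r-1$ when $n$ is $2r$ or $2r+1$, so $X_1$ is not good for these $n$.

For $s\geq2$ we use the family
\[
 \T_t=\{A\in\sta:A\cap[2,t]\neq\emptyset\}\cup\{A\in[n]^{(r)}:A\supseteq[2,t]\},
\]
called an adjusted Hilton-Milner family in \cite{BowtellMycroft}. It is left-compressed and intersecting for $3\leq t\leq r+1$. With $t=\max(s,4)$, the set $X_s$ meets $[2,t]$ and $X_s\setminus[t]=\{x\}$. Hence
\[
 |\T_t(X_s)|-|\sta(X_s)|=\binom{n-t}{r-t+1}-\binom{n-t-1}{r-2},
\]
and $X_s$ is not good if \eqref{condition} fails.

\subsection{Sufficiency}

Let $\A\subseteq[n]^{(r)}$ be left-compressed and intersecting. If $n\geq2r+2$, then \lem{near} with $M=n-1$ and the remark before it give $|\A(x)|\leq\binom{n-2}{r-2}=|\sta(x)|$. This settles the case $s=1$.

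Now let $s\geq2$ and $c=n-2r\geq1$. Condition \eqref{condition} says that
\[
 \lambda_t=\binom{n-t-1}{r-2}\Big/\binom{n-t}{r-t+1}\geq1.
\]
For $E\subseteq[2,m]$, let $\Q_E=N_{r-m+|E|}(\A_E)$, taken in $[m+1,n]$. Note that \lem{katona} applies to $\A_E$ with the present value of $c$. For each $B\in\Q_E$, the set $([m]\setminus E)\cup B$ lies in $\sta$ and is disjoint from a member of $\A$, so it lies in $\sta\setminus\A$. We say that these sets are \emph{excluded} by the class $E$.

The \emph{gain} of the class $E$ is the number of $A\in\A(X_s)$ with $A\cap[m]=E$, and its \emph{loss} is the number of sets that it excludes and that meet $X_s$. We will partition $\A\setminus\sta$ into classes that exclude disjoint collections of sets. It then suffices to show that the total loss is at least the total gain.

One class will always be $E=[2,t]$, with $m=t$. Here $\A_E$ is a left-compressed family of $(r-t+1)$-sets, and $x$ is the $(r-t+2)$nd point of its ground set $[t+1,n]$. So \lem{point} with $b=r-1$ gives
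\begin{equation}\label{top}
 |\Q_{[2,t]}(x)|\geq\lambda_t|\A_{[2,t]}|.
\end{equation}
Thus the loss of this class is at least its gain.

\medskip\noindent\emph{The case $s\geq4$.}
Sort the remaining members of $\A\setminus\sta$ by the least $m\in[2,s]$ that they omit, and take $E=[2,m-1]$. The sets excluded by this class meet $[2,m]$ exactly in $m$, so they meet $X_s$ and are not excluded by any other class. The members of $\A_E$ have size $r-m+2$, and those of $\Q_E$ have size $r-2$. By \lem{basic}(c), $\A_E$ is $3$-intersecting when $m=2$ and $2$-intersecting when $m=3$. So \lem{katona}, with $u=0$ when $m\geq4$, gives $|\Q_E|\geq|\A_E|$ in every case. Hence $X_s$ is good.

\medskip\noindent\emph{The cases $s=2$ and $s=3$.}
Take $m=4$ and use the eight classes $E\subseteq\{2,3,4\}$. Put $k=r-2$, so that $[5,n]$ has $2k+c$ points, of which $x$ is the $k$th. We have
\[
 \lambda_4=\frac{(k+c+1)(k+c)}{k(2k+c)},
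\]
so \eqref{condition} is equivalent to
\begin{equation}\label{quadratic}
 (c+1)(c+k)\geq k^2.
\end{equation}
This forces $2c\geq k$. Indeed, if $2c\leq k-1$, then $k\geq3$ and the left-hand side is at most $(k+1)(3k-1)/4=k^2-(k-1)^2/4$.

Suppose first that $|E|\leq1$. Then $\A_E$ is $(5-2|E|)$-intersecting, and \lem{katona} gives $|\Q_E|\geq|\A_E|$. Every set excluded by $E$ contains $2$ or $4$, so for $s=3$ the loss of each of these classes is at least its gain.

For $s=2$ we take these four classes together. If $k=1$ they are all empty, so let $k\geq2$. Their total gain is
\[
 |\A_\emptyset(x)|+|\A_2(x)|+|\A_3(x)|+|\A_4|.
\]
Moving $x$ to $2$ shows that $|\A_\emptyset(x)|\leq|\A_2(\bar x)|$, and we also have $\A_4\subseteq\A_3\subseteq\A_2$. So the gain is at most $\frac32(|\A_2|+|\A_3|)$. The sets excluded by the classes $2$ and $3$ all contain $4$, so by \lem{katona} with $u=3$ the loss is at least
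\[
 |\Q_2|+|\Q_3|\geq\Bigl(1+\frac c{k-1}\Bigr)(|\A_2|+|\A_3|)\geq\tfrac32(|\A_2|+|\A_3|).
\]

It remains to handle the three classes with $|E|=2$. Let $\I$ consist of the members of $\A_{23}$ that meet every member of $\A_{23}$. By \lem{core}, $\I$ is a left-compressed intersecting family of $k$-sets, and
\begin{equation}\label{first}
 |\Q_{23}|-|\A_{23}|\geq|N_k(\I)|-|\I|.
\end{equation}
We have $\A_{34}\subseteq\A_{24}\subseteq\A_{23}\subseteq\A_{13}$, and members of $\A_{24}$ meet members of $\A_{13}$. Hence $\A_{34}\subseteq\A_{24}\subseteq\I$. For $E\in\{24,34\}$, apply \lem{katona} to the intersecting family $\A_E(\bar x)$ on $[5,n]\setminus\{x\}$, with $b=k-1$ and $u=1$. Adding $x$ to the sets obtained, we find that
\begin{equation}\label{second}
 |\Q_E(x)|\geq|\A_E(\bar x)|\geq|\A_E|-|\I(x)|.
\end{equation}
\lem{katona} also gives $|\Q_{34}|\geq|\A_{34}|$.

The sets excluded by $23$, $24$ and $34$ meet $[4]$ in $14$, $13$ and $12$ respectively. So for $s=3$ the loss minus the gain of these three classes is
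\[
 (|\Q_{23}|-|\A_{23}|)+(|\Q_{24}(x)|-|\A_{24}|)+(|\Q_{34}|-|\A_{34}|)\geq|N_k(\I)|-|\I|-|\I(x)|,
\]
by \eqref{first} and \eqref{second}. This is non-negative by \lem{surplus}(a), so $X_3$ is good.

For $s=2$ we use in addition that $|\A_{23}(x)|\leq|\A_{23}|-|\I(\bar x)|$. The loss minus the gain is
\begin{multline*}
 (|\Q_{23}|-|\A_{23}(x)|)+(|\Q_{24}(x)|-|\A_{24}|)+(|\Q_{34}(x)|-|\A_{34}|)\\
 \geq|N_k(\I)|-|\I|+|\I(\bar x)|-2|\I(x)|=|N_k(\I)|-3|\I(x)|.
\end{multline*}
By \lem{surplus}(b), this is non-negative unless $k=c=1$ and $\I$ is non-empty. In that case $r=3$, $n=7$ and $\I=\{\{5\}\}$, and the last expression equals $-1$. But then $235\in\A$, so $234\in\A$. The class $234$ has gain $1$ and, by \eqref{top}, loss at least $\lambda_4=2$, which makes up the difference. So $X_2$ is good.\qed

\begin{proof}[Proof of \cor{threshold}]
We have seen that $X_1$ is good exactly when $n\geq2r+2$, so assume this inequality. For $4\leq t\leq r$,
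\[
 \frac{\lambda_{t+1}}{\lambda_t}=\frac{n-t}{n-t-1}\cdot\frac{n-r-t+1}{r-t+1}>1.
\]
So \eqref{condition} holds for all $s\geq2$ if and only if it holds for $t=4$. By \eqref{quadratic}, this is the inequality $(n-2r+1)(n-r-2)\geq(r-2)^2$. The corresponding quadratic equation in $n$ has larger root $n_0(r)$ and smaller root less than $2r$.

Finally, if $n>\varphi^2r$, then $n-2r>r/\varphi>1$ and $n-r>\varphi r$. Hence $n\geq2r+2$ and
\[
 (n-2r+1)(n-r-2)>(r/\varphi+1)(\varphi r-2)>r^2-2>(r-2)^2.\qedhere
\]
\end{proof}

\section{Improvements and generalisations}\label{further}

The proof also gives uniqueness. A left-compressed family $\A\not\subseteq\sta$ has $[2,r+1]$ as a member, so the class $[2,t]$ in \eqref{top} is non-empty. Suppose that $n>2r$, $s\geq2$, $(n,r,s)\neq(7,3,2)$ and \eqref{condition} is strict. Then $|\A(X)|<|\sta(X)|$ for every admissible $s$-set $X$ and every left-compressed intersecting $\A\not\subseteq\sta$. For these $X$, this gives an explicit range for the uniqueness statement of Bowtell and Mycroft \cite{BowtellMycroft}.

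\begin{question}
For inadmissible $X$, how large must $n$ be for the optimal families to be those found in \cite{BowtellMycroft}?
\end{question}

For fixed $s\geq2$ and large $r$, the threshold in \thm{main} is $(1+o(1))r/p$, where $p\in(0,1/2)$ solves $p^{t-3}=(1-p)^{t-2}$. The constant $1/p$ is $\varphi^2$ for $2\leq s\leq4$ and decreases to $2$ as $s$ grows. Below this threshold the theorem tells us that $X_s$ is not good, but other sets of size $s$ may be.

\begin{question}
Given $r$ and an admissible set $X$, for which $n$ is $X$ good?
\end{question}

Our necessity examples for $s\geq2$ rely on $X$ having an element below $r+2$. When it has none, \thm{main}(i) suggests that the threshold may be much smaller.

\begin{question}
If $n\geq2r+2$, is every non-empty subset of $[r+2,n]$ good?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK}
R.~Ahlswede and L.~H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

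\bibitem{Barber}
B.~Barber, Maximum hitting for $n$ sufficiently large, \emph{Graphs Combin.} 30 (2014), 267--274; arXiv:1203.4188.

\bibitem{Bond}
B.~Bond, EKR sets for large $n$ and $r$, \emph{Graphs Combin.} 32 (2016), 495--510; arXiv:1210.7470.

\bibitem{Borg}
P.~Borg, Maximum hitting of a set by compressed intersecting families, \emph{Graphs Combin.} 27 (2011), 785--797.

\bibitem{BowtellMycroft}
C.~Bowtell and R.~Mycroft, Classification of maximum hittings by large families, arXiv:1810.01707.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{Frankl}
P.~Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, Cambridge University Press, 1987, 81--110.

\bibitem{FranklFuredi}
P.~Frankl and Z.~F\"uredi, A new short proof of the EKR theorem, \emph{J. Combin. Theory Ser. A} 119 (2012), 1388--1390.

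\bibitem{FranklWang}
P.~Frankl and J.~Wang, On the largest degrees in intersecting hypergraphs, arXiv:2511.15508.

\bibitem{HuangRao}
H.~Huang and R.~Rao, On the $\ell$-th largest degree of an intersecting family, arXiv:2602.01692.

\bibitem{Katona}
G.~O.~H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\end{thebibliography}

\end{document}
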